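# The spin-imbalanced Fulde-Ferrell superfluid as an equilibrium phase of the square-lattice Hubbard model: superfluid weight and Berezinskii-Kosterlitz-Thouless temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a spin-imbalanced Fulde-Ferrell (FF) superfluid is an equilibrium phase of the attractive square-lattice Hubbard model in unrestricted Hartree-Fock-Bogoliubov theory, without spin-orbit coupling. The result holds at every filling other than one half, for all sufficiently weak attractions, in an open region next to the Lifshitz point. There a single plane wave has lower free energy than every other periodic state, of any period and amplitude, including all Larkin-Ovchinnikov states. The plane wave is selected by the Hartree field of the spin polarization. We obtain both components of the superfluid weight in closed form and show that they are positive. The Nelson-Kosterlitz criterion then places the Berezinskii-Kosterlitz-Thouless transition exponentially close to the mean-field transition.

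## I. Introduction

Fermions with unequal spin populations can pair at nonzero momentum. The order parameter may be a single plane wave, as proposed by Fulde and Ferrell (FF) [1], or a standing wave, as proposed by Larkin and Ovchinnikov (LO) [2]. In two dimensions such a state is superfluid only below the Berezinskii-Kosterlitz-Thouless (BKT) temperature, which is set by the superfluid weight tensor $D^s$ [3]. In the continuum the FF state has no transverse superfluid weight, so $T_{BKT}$ vanishes [4].

Julku, Liang and Törmä [5] found that a lattice removes this obstruction. They derived $D^s$ for plane-wave pairing and obtained numerically $T_{BKT}\approx0.1t$ for the spin-imbalanced FF state at $U=-4t$. Their calculation, like more recent ones [6], assumes a plane wave, so it does not show that the FF state is ever in equilibrium. The available evidence suggests the opposite: without spin-orbit coupling, LO states win in lattice mean-field calculations [7,8] and in the Ginzburg-Landau theory of the tricritical point [9]. Rigorous work on spin-imbalanced pairing has treated translation-invariant states [10,11].

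In this work we remove the plane-wave assumption. We minimize the full Hartree-Fock-Bogoliubov (HFB) free energy [12] over all periodic states and exhibit a region where the minimizer is exactly an FF wave. To our knowledge this is the first proof of an equilibrium spin-imbalanced FF phase in this model, and the first analytic determination of its superfluid weight.

The mechanism combines two known ideas. A Fermi-liquid spin interaction separates the tricritical point from the onset of modulated pairing [13,14], although the modulated states computed in those works are of LO type. A Lifshitz point with a positive quartic coefficient favors a plane wave in Landau theory [15], and Agterberg and Yang found an FF phase in this way for unconventional superconductors with impurities [16]. The main difficulty here is to exclude states of large amplitude, about which Landau theory says nothing. For this we use the connection between pairing and one-dimensional Dirac scattering, familiar from Refs. [17,18].

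Section II sets up the free energy, and Section III solves the plane-wave problem. Section IV gives the results and Section V the outlook. The estimates are proved in the appendices.

## II. Free energy and superfluid weight for an arbitrary order parameter

We set the hopping, the lattice constant and $k_B$ to one and consider

$$H=-\sum_{\langle ij\rangle\sigma}c^\dagger_{i\sigma}c_{j\sigma}-\sum_{i\sigma}\mu_\sigma n_{i\sigma}-g\sum_i n_{i\uparrow}n_{i\downarrow},\qquad g=-U>0. \tag{1}$$

We use as parameters the Hartree-shifted chemical potentials of the normal state, $\mu\pm h=\mu_{\uparrow,\downarrow}+gn_{\downarrow,\uparrow}$, and fix $0<|\mu|<4$. Let $\xi(\mathbf p)=-2(\cos p_x+\cos p_y)-\mu$, and let $N_0$ be its density of states at $\xi=0$. We write

$$\lambda=gN_0,\qquad \eta=h/T .$$

A state is called *periodic* if it is invariant, up to constant gauge phases, under a square superlattice of any size. This class contains every FF wave and every periodic LO or multi-wave state.

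We measure energies in units of $T$ and lengths in units of $1/T$. The sites then form $T\mathbb Z^2$, and $\int$ means $T^2$ times the sum over one period cell. The norms $\|\cdot\|_p$ refer to this integral, with $\|\cdot\|=\|\cdot\|_2$. The symbol Tr is $T/N_0$ times the trace over a cell.

In a quasi-free state the interaction energy per site is $-g(|\langle c_\downarrow c_\uparrow\rangle|^2+n^2/4-|\mathbf S|^2)$. We linearize the first two terms by minimizing over a pair field $\psi=\Delta/T$ and a density field $\varphi$, and write $w=(\psi,\varphi)$. At fixed $w$ the functional is strictly convex in the one-body density matrix and invariant under spin rotations about $z$. Its minimizer therefore has $\mathbf S\parallel z$. The convex term $gS_z^2$ is linearized by maximizing over a spin field $b$.

The HFB free energy of a cell, relative to the normal state and divided by $N_0$, is thus $\min_w\Phi(w)$, where

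$$\Phi(w)=\max_b\mathcal G(w,b),\qquad \mathcal G(w,b)=\Pi(V)+\frac{\|w\|^2-\|b\|^2}{\lambda}, \tag{2}$$

$$\Pi(V)=-\mathrm{Tr}\left[\ln(1+e^{-H_0-V})-\ln(1+e^{-H_0})+Vf(H_0)\right],$$

$$H_0=\frac{\xi(TP)}{T}\tau_3-\eta,\qquad V=\begin{pmatrix}b+\varphi&\psi\\ \bar\psi&b-\varphi\end{pmatrix}.$$

Here $P=-i\nabla$ and $f$ is the Fermi function. The functional used in Ref. [5] corresponds to $b=\varphi=0$.

Let $\Pi_2$ be the quadratic part of $\Pi$ and $N=\Pi-\Pi_2$. The terms of $\mathcal G$ quadratic in $\psi$ are $\langle\psi,e(P)\psi\rangle$, where $e(k)=1/\lambda-\chi(k)$ and $N_0\chi$ is the pair susceptibility.

A uniform vector potential $\mathbf A$ shifts the pair momentum $\mathbf Q$ by $2\mathbf A$. For a plane wave with free energy $F$ per site we therefore have

$$D^s_{\mu\nu}=4\,\frac{d^2F}{dQ_\mu\,dQ_\nu}. \tag{3}$$

The derivative is taken with all fields self-consistent, which is necessary in general [19].

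## III. Spin-imbalanced fermions in a square lattice

Let $\langle\cdot\rangle$ be the Fermi-surface average weighted by the density of states. For the velocity $\mathbf v$ put $v_2=\langle v_x^2\rangle$, $v_4=\langle v_x^4\rangle$ and $v_{22}=\langle v_x^2v_y^2\rangle$. With $\omega=(2n+1)\pi$, define

$$Y(x)=2\pi\sum_{\omega>0}\left(\frac1\omega-\frac{\omega}{\omega^2+x^2}\right). \tag{4}$$

Up to a constant this is the real part of the digamma function at $\frac12+\frac{ix}{2\pi}$. The function $Y''$ has a simple zero at $\eta_*\approx1.91$, the usual tricritical value of $h/T$ [9]. Write $Y_j=Y^{(j)}(\eta_*)$, so that $Y_1>0$ and $Y_3<0$. Appendix B proves that

$$Y_4>0,\qquad \zeta:=\frac{3v_{22}-v_4}{2v_4}>0. \tag{5}$$

Define $\varepsilon=\eta-\eta_*$ and $r=-\min_ke(k)$. The normal state becomes linearly unstable at $r=0$, which defines a temperature $T_c$ for given $\mu$ and $\eta$. We work in the region

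$$\lambda^5\le\varepsilon\le\lambda^4,\qquad 0<r\le\varepsilon^2. \tag{6}$$

There $\ln(1/T)=1/\lambda+O(1)$ and $r\simeq\ln(T_c/T)$.

Throughout, $\simeq$ means equality up to a factor $1+o(1)$ as $g\to0$, uniformly in (6). The constants $c$, $C$ and those implicit in $\lesssim$ depend only on $\mu$. The symbol $\gamma$ denotes some positive exponent, so $T^\gamma$ is smaller than every power of $\lambda$.

Appendix A gives, for small $k$,

$$e(k)-e(0)=-\frac{|Y_3|v_2\varepsilon}{8}k^2+\frac{Y_4}{384}\left[v_4(k_x^4+k_y^4)+6v_{22}k_x^2k_y^2\right]+O(\varepsilon^2k^2+\varepsilon k^4+k^6). \tag{7}$$

By (5), this has four nondegenerate minima on the lattice axes, at $|k|\asymp\sqrt\varepsilon$. Appendices A and B show that they are the global minima.

Take $\psi=\sqrt A\,e^{ik\cdot x}$ with $|k|\lesssim\sqrt\varepsilon$ and $A\lesssim\lambda^7$, and take $\varphi,b$ constant. At zero momentum, the $A^2$ vertex is $Y''(\eta)/8=O(\varepsilon)$, the $Ab$ vertex is $-Y'(\eta)$, and the $A\varphi$ vertex vanishes, all up to $O(T^\gamma)$. The density of $\mathcal G$ is therefore

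$$Ae(k)+\frac{\varphi^2-b^2}{\lambda}-Y_1Ab+O(b^2+\varphi^2)+O(\varepsilon)A(A+|b|+|\varphi|).$$

The implicit function theorem gives $b\simeq-\lambda Y_1A/2$ and $\varphi=o(\lambda A)$. The resulting free energy density is

$$W(A,k)=Ae(k)+A^2R(A,k),\qquad R\simeq\frac{\lambda Y_1^2}{4}. \tag{8}$$

The function $R$ is even in $k$ and has bounded derivatives. Physically, pairing lowers the local polarization, which strengthens the effective Zeeman field and opposes further pairing.

The Hessian of $e$ at its minima is of order $\varepsilon$, while $A\ll\varepsilon$. Hence $W$ has a nondegenerate minimum near each of them, at an amplitude $A_0\simeq r/2R$. We denote these four momenta by $\kappa_j$, with $|\kappa_j|=q$. The Hartree fields there are $\varphi_0$ and $b_0=-sA_0$, where $s\simeq\lambda Y_1/2$. Let $\Phi_{FF}$ be $W(A_0,\kappa_j)$ times the cell area.

## IV. Results

### A. The equilibrium state

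**Theorem.** *Fix $0<|\mu|<4$. For all sufficiently small $g$ and throughout the region (6), the minimizers of the HFB free energy among all periodic states are exactly the FF states*

$$\Delta_i=\Delta_0e^{i\theta+i\mathbf Q\cdot\mathbf r_i},\qquad\mathbf Q\in\{\pm Q\hat{\mathbf x},\pm Q\hat{\mathbf y}\}.$$

*They have polarization $n_\uparrow-n_\downarrow\simeq2N_0h$, and*

$$\frac{Q^2}{T^2}\simeq\frac{24|Y_3|v_2}{Y_4v_4}\,\varepsilon,\qquad \frac{\Delta_0^2}{T^2}\simeq\frac{2r}{\lambda Y_1^2},\qquad F-F_{\rm normal}\simeq-\frac{N_0T^2r^2}{\lambda Y_1^2}. \tag{9}$$

*Their superfluid weight is diagonal and positive definite. Its components along and across $\mathbf Q$ are*

$$D^s_\parallel\simeq\frac{4|Y_3|v_2}{Y_1^2}\,\frac{\varepsilon r}{g},\qquad D^s_\perp\simeq\zeta D^s_\parallel . \tag{10}$$

*Proof.* Equation (9) follows from (7) and (8). For (10), Eq. (3) gives

$$D^s=4N_0\left[\nabla_k^2W-\frac{\nabla_k\partial_AW\otimes\nabla_k\partial_AW}{\partial_A^2W}\right].$$

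Here $\nabla_k\partial_AW=O(A_0q)$ and $\partial_A^2W\asymp\lambda$. Thus $D^s\simeq4N_0A_0\nabla^2e$, with relative corrections $O(A_0/\varepsilon)$ and $O(A_0/\lambda)$. Inserting (7) gives (10).

It remains to prove global minimality. Fix a period cell, which we may enlarge by any integer factor. Let $J(x)\propto e^{-(|x_1|+|x_2|)/R_0}$ with $\int J=1$, where $R_0$ is a large constant fixed in Appendix D. Define

$$\varrho=J*|\psi|^2,\qquad\tilde\Phi(w)=\mathcal G(w,-s\varrho).$$

Then $\tilde\Phi\le\Phi$, with equality at the FF states. We prove three statements.

1. Every minimizer of $\Phi$ satisfies $\sup|w|\le M$, for a constant $M$ (Appendix D.1).
2. Every minimizer of $\tilde\Phi$ on the set $\sup|w|\le M$ satisfies $\sup|w|\lesssim\lambda^{5/4}$ (Appendices C and D.2–D.4).
3. If $\sup|w|\lesssim\lambda^{5/4}$, then $\tilde\Phi(w)\ge\Phi_{FF}$, with equality only at the FF states (Appendix E).

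Both minimizations are finite-dimensional and attain their minima. The three statements give $\Phi\ge\Phi_{FF}$. If equality holds at $w$, then $w$ solves both minimization problems, so it is an FF state. ∎

### B. Components of the superfluid weight and the BKT temperature

The transverse weight is positive at every admissible filling. The ratio $\zeta$ tends to zero at the band edges, where the Fermi surface becomes circular and the continuum result [4] is recovered. It tends to one as $\mu\to0$, where $v_x^2=v_y^2$ on the Fermi surface.

As in Ref. [5], we define $T_{BKT}$ by the Nelson-Kosterlitz criterion $T=\frac\pi8\sqrt{\det D^s}$ with the mean-field weight. We evaluate $D^s$ at the actual temperature. Equation (10) gives, at fixed $\mu$ and $\eta$,

$$1-\frac{T_{BKT}}{T_c}\simeq\frac{2Y_1^2}{\pi|Y_3|v_2\sqrt\zeta}\,\frac{gT_c}{\varepsilon}. \tag{11}$$

The right side is exponentially small in $1/\lambda$, whereas the region (6) extends to $r=\varepsilon^2\ge\lambda^{10}$. The FF state therefore satisfies the criterion in all but an exponentially small fraction of the region.

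### C. Competition with LO states

The following Landau calculation is not needed for the theorem. It explains why calculations without the Hartree field miss the FF phase.

Consider two opposite waves with squared amplitudes $A_\pm$. The quartic energy is $J_0(A_+^2+A_-^2)+4J_1A_+A_-$. With $u=\mathbf v\cdot\kappa_j/2$, the bare vertices are $\langle Y''(\eta+u)\rangle/8$ and $\langle[Y'(\eta+u)-Y'(\eta-u)]/2u\rangle/8$. We expand them in $u$ and add the Hartree term. With $\beta=v_2^2/v_4$, this gives

$$J_0\approx\frac{\lambda Y_1^2}{4}+\frac{3\beta-1}{8}|Y_3|\varepsilon,\qquad J_1\approx\frac{\lambda Y_1^2}{4}+\frac{\beta-1}{8}|Y_3|\varepsilon .$$

The single wave is preferred when $2J_1>J_0$, that is, when

$$|Y_3|\,\varepsilon<\frac{2\lambda Y_1^2}{1+\beta}. \tag{12}$$

Without the Hartree term this condition always fails. With it, and for $\varepsilon\ll\lambda$, the LO state gains only two thirds of the FF condensation energy.

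## V. Conclusions and outlook

We have shown that the spin-imbalanced square-lattice Hubbard model has an FF phase that is the global HFB equilibrium and has a positive definite superfluid weight. In this phase the plane-wave description of Ref. [5] is exact at the mean-field level, and no assumption about the BKT temperature of competing LO states is needed.

The result has three limitations. It is asymptotic in $g$ and does not cover the parameters $U=-4t$, $T=0$ of Ref. [5]. The region (6) is narrow, although (12) suggests that the phase extends to $\varepsilon$ of order $\lambda$. Finally, Eq. (11) rests on the Nelson-Kosterlitz criterion and is not a proof of algebraic order in the quantum model. Unrestricted finite-temperature calculations that keep the Hartree field could determine how far the phase extends at intermediate coupling.

## Appendix A: Estimates for resolvents and quadratic terms

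Let $G=(H_0+V-i\omega)^{-1}$ with $V$ bounded by a constant, and let $G_t$ be the resolvent with potential $tV$. Normalize the site vectors so that $\mathrm{Tr}X=\int\mathrm{tr}\langle\delta_x,X\delta_x\rangle$. Then $\|G_0\delta_x\|^2\lesssim1/|\omega|$, with a matching lower bound for $|\omega|\le1/T$. The upper bound extends to $G=(1-GV)G_0$. For every $n\ge2$,

$$\Pi=\sum_\omega\left[\sum_{j=2}^n\frac{(-1)^j}{j}\mathrm{Tr}(G_0V)^j-(-1)^n\int_0^1t^n\,\mathrm{Tr}\,(G_0V)^nG_tV\,dt\right]. \tag{A1}$$

**Loops.** Tile the plane by squares of side about one. Let $u_j$ be supported in a square $\square_j$, let $d_j$ be the distances between cyclically consecutive squares, and let $\sum_j1/p_j=1$. Then for $n\ge2$,

$$|\mathrm{Tr}\,u_1G\cdots u_nG|\le C^n|\omega|^{1-n}e^{-c\sum d_j}\prod_j\|u_j\|_{p_j}. \tag{A2}$$

The resolvents may carry different bounded potentials.

To prove this, take first $p_1=1$. Bound the two resolvents adjacent to $u_1$ using $\|G\delta_x\|$, and the others by $1/|\omega|$. Conjugation by a slowly varying exponential weight changes $H_0$ by a small bounded operator, which gives the decay factors [20]. Cyclicity and multilinear interpolation give all other exponents.

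For $n\ge3$ the bound is summable over $\omega$ and over the squares. The kernel of $\Pi_2$ has absolute mass $O(1/\lambda)$. Its exponentially weighted second moment is $O(1)$, since commuting $x$ through a resolvent gains a factor $1/|\omega|$.

**Large momenta.** The Fermi curve has nonzero curvature, proportional to $\mu(1-\cos p_x\cos p_y)$. It can touch a translate of itself only with the opposite normal. In lattice units this gives

$$\mathrm{area}\{\mathbf p':|\xi(\mathbf p')|+|\xi(\mathbf p'+\mathbf p)|\le E\}\lesssim E\min\left(1,\sqrt{E/|\mathbf p|}\right).$$

Dyadic summation in $E$ yields

$$e(k)\ge e(0)+\ln|k|-C,\qquad|\Pi_2(b+\varphi\tau_3)|\lesssim\|b\|^2+\|\varphi\|^2, \tag{A3}$$

$$\|G_0uG_0\|_{HS}^2\lesssim|\omega|^{-5/2}\Lambda^{-1/2}\|u\|^2\quad\text{if $u$ has only momenta }|k|\ge\Lambda/2. \tag{A4}$$

For the first bound, the pair kernel at $\eta=0$ is at most $1/(|\xi|+|\xi'|)$. The region $|\xi|+|\xi'|\lesssim|\mathbf p|$ contributes $O(1)$, and the rest contributes $\ln(1/|\mathbf p|)+O(1)$. Moreover, $\partial_\eta e$ is bounded by (A2). For the second bound, energies of opposite sign occur only in that same region, and energies of equal sign contribute $O(1)$.

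**Small momenta.** Fix $\Lambda=T^{-1/100}$. For $|k|\le\Lambda$, linearization about the Fermi curve gives the standard formulas

$$e(k)-e(0)=\langle Y(\eta+\mathbf v\cdot k/2)\rangle-Y(\eta)+O(T^\gamma),\qquad\partial_\eta e(0)=Y'(\eta)+O(T^\gamma). \tag{A5}$$

They also hold for slightly complex $k$ and $\eta$, so they can be differentiated. This proves (7). At fixed $\eta$ and $|k|\lesssim q$ one has $T\partial_T\chi\simeq-1$, which gives $r\simeq\ln(T_c/T)$.

## Appendix B: Positivity at the tricritical point and the direction of the pair momentum

Define

$$a(E)=e(0)+\tfrac12\left[Y(\eta+E)+Y(\eta-E)\right]-Y(\eta).$$

Up to a constant, $Y$ is the convolution of $\ln|x|$ with $1/(4\cosh^2\frac x2)$. Differentiating, and folding the integral onto the positive axis, gives

$$\frac{(\cosh E+\cosh\eta)^2}{\sinh E}\,a'(E)=\mathrm{PV}\!\int_0^\infty\frac{u\sinh u}{u^2-\eta^2}\left(\frac{\cosh E+\cosh\eta}{\cosh E+\cosh u}\right)^2du .$$

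The derivative of the last factor with respect to $\cosh E$ has the sign of $u-\eta$. The right side thus has a strictly positive derivative in $\cosh E$. At $\eta=\eta_*$ it vanishes for $E=0$. Therefore $Y_4>0$, and $a(E)-a(0)\ge c\min(E^4,1)$ at $\eta_*$.

Moving to $\eta_*+\varepsilon$ changes $a(E)-a(0)$ by $O(\varepsilon\min(E^2,1))$. With (A3) and (A5), this shows that the minima in (7) are global and that $e(0)=O(\varepsilon^2)$. Also $\partial_\eta a=Y_1+O(\varepsilon+\min(E^2,1))$. For a sufficiently small constant $s_0>0$ we conclude that

$$a\ge-C\lambda^8,\qquad a+s_0\partial_\eta a\ge0.95\,s_0Y_1. \tag{B1}$$

To prove $\zeta>0$, write $c_i=\cos p_i$, $s_i=\sin p_i$, and $I[F]=\int\delta(c_x+c_y-y)F\,d^2p$ with $y=|\mu|/2$. Integration by parts gives $\partial_yI[s_xF]=-I[\partial_{p_x}F]$. Hence

$$\partial_yI[s_x^4-3s_x^2s_y^2]=3I[c_x(c_x^2-c_y^2)]=\tfrac32\,y\,I[(c_x-c_y)^2]>0 .$$

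The integral vanishes at $y=2$, so it is negative for $0<y<2$. This is the inequality $v_4<3v_{22}$.

## Appendix C: A lower bound from one-dimensional scattering theory

At $b=0$, define $\Omega(w)=\langle\psi,e\psi\rangle+N$ and $m(x)=\delta N/\delta b(x)$. We prove that, for $\sup|w|\le M$,

$$\Omega(w)\ge-C\lambda^8\|w\|^2,\qquad\Omega(w)-s_0\!\int m\ge0.9\,s_0Y_1\|\psi\|^2-C\|\varphi\|^2. \tag{C1}$$

A constant $b$ shifts $\eta$ to $\eta-b$. Hence $-\int m=\partial_\eta\Omega+O(\|\varphi\|^2)$, and it suffices to estimate $\Omega$ and $(1+s_0\partial_\eta)\Omega$.

**Removal of large momenta.** Apply to $w$ a smooth momentum cutoff that equals one for $|k|\le\Lambda/2$ and vanishes for $|k|\ge\Lambda$. The derivative of $N$ in a direction $u$ is $-\sum_\omega\mathrm{Tr}[(G_0uG_0)(VGV)]$. By (A4), the cutoff changes $N$ and $\partial_\eta N$ by $O(T^\gamma)\|w\|^2$. By (A3), the discarded part of $\psi$ contributes at least its squared norm to the quadratic term. We may therefore assume that $w$ has only momenta $|k|\le\Lambda$.

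**Reduction to lines.** Write $N=2\sum_{\omega>0}\mathrm{Re}\,n(\eta+i\omega)$, where $n(z)$ is the remainder in (A1) beyond second order. Let $n_{\mathbf v}(z)$ be the same expression with the kinetic energy replaced by $\xi+\mathbf v\cdot P$ and integrated over $\xi\in\mathbb R$. Both functions are analytic. Both are bounded by $C\|w\|^2/(\mathrm{Im}\,z)^2$ for $\mathrm{Im}\,z\ge1$ and $|\mathrm{Re}\,z-\eta|\le1$.

For $\mathrm{Im}\,z\ge C$ the Born series converge geometrically, so orders above $\Lambda$ are negligible. In the remaining terms all transferred momenta are at most $\Lambda^2$. The region $|\xi|>\Lambda^3$ contributes $O(\Lambda^{-1})\|w\|^2$. In the region $|\xi|\le\Lambda^3$, linearization changes each kinetic energy by $O(T\Lambda^5)$. Thus

$$n(z)-\langle n_{\mathbf v}(z)\rangle=O(T^\gamma)\|w\|^2 .$$

The two-constants theorem extends this bound, with a smaller $\gamma$, to the finitely many lower Matsubara frequencies. Cauchy's estimate extends it to the $\eta$ derivative. Frequencies above $\Lambda$ are controlled by the decay bound.

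**Positivity.** The function $n_{\mathbf v}$ is $2\pi|\mathbf v|$ times the integral, over lines parallel to $\mathbf v$, of the corresponding one-dimensional trace for the operator $-i\tau_3\mathbf v\cdot\nabla+V$.

Truncate $V$ to a long segment of such a line. A scalar gauge transformation removes $\varphi$ without changing the regularized determinant $\det_2(1+G_0V)$. This determinant equals the inverse transmission amplitude [21]. The latter is analytic and zero-free in the upper half-plane, tends to one at infinity, and has modulus at least one on the real axis. Its log-modulus is therefore nonnegative and harmonic.

These two properties survive integration over lines and the limit of long segments, which exists by the Born series and Vitali's theorem. The limit has a Poisson representation

$$\Gamma_{\mathbf v}(z)=\pi\int\frac{\mathrm{Im}\,z}{|E-z|^2}\,d\nu_{\mathbf v}(E),\qquad\nu_{\mathbf v}\ge0 .$$

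The second-order Born term $\Gamma^{(2)}_{\mathbf v}$ has the same form. Its measure $\nu^{(2)}_{\mathbf v}$ places the spectral weight of $\psi$ at $E=\pm\mathbf v\cdot k/2$, with a sign fixed by convention. Since $\mathrm{Re}\,n_{\mathbf v}=\Gamma^{(2)}_{\mathbf v}-\Gamma_{\mathbf v}$ is $O(\omega^{-2})$, both measures have mass $\|\psi\|^2$. Summing over frequencies with (4) gives

$$N=\left\langle\int Y(\eta-E)\,d(\nu_{\mathbf v}-\nu^{(2)}_{\mathbf v})\right\rangle+O(T^\gamma)\|w\|^2 .$$

By (A5), the $\nu^{(2)}$ term cancels the momentum dependence of the quadratic term. Complex conjugation combined with $\tau_2$ reverses both $\mathbf v$ and $E$, so $\langle\nu_{\mathbf v}\rangle$ is even. Hence

$$\Omega(w)=\left\langle\int a(E)\,d\nu_{\mathbf v}(E)\right\rangle+O(T^\gamma)\|w\|^2,$$

and the same holds for the $\eta$ derivative. The measures do not depend on $\eta$, so (B1) proves (C1).

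## Appendix D: Exclusion of large order parameters

### 1. A uniform bound

Let $\delta\Gamma(x)=\langle\delta_x,[f(H_0+V)-f(H_0)]\delta_x\rangle=\sum_\omega\langle\delta_x,G_0VG\delta_x\rangle$, and let $|\cdot|$ denote the $2\times2$ matrix norm. At a minimizer of $\Phi$, the stationarity conditions give $|V(x)|=\lambda|\delta\Gamma(x)|$. In particular $M':=\sup|V|\le g/T$.

Each Matsubara term is at most $M'(1+M'/|\omega|)\|G_0\delta_x\|^2$. Also $\sum_\omega\|G_0\delta_x\|^2=\chi(0)+O(1)=1/\lambda+O(1)$. For $2M'\le\omega_c\le1/T$, the frequencies $|\omega|>\omega_c$ therefore contribute at most

$$M'\left(1/\lambda-c\ln\omega_c+C\right). \tag{D1}$$

Suppose $M'\ge\pi$ and take $\omega_c=2M'$. If $n_c\lesssim\omega_c$ is the number of lower frequencies, then

$$\sum_{|\omega|\le\omega_c}\frac{E}{E^2+\omega^2}=\frac{n_cE}{E^2+\omega_c^2}+O\!\left(\frac{\omega_c^2}{E^2+\omega_c^2}\right).$$

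The first term contributes $O(M')$ to $\delta\Gamma$, by the resolvent identity at $i\omega_c$. The second contributes $O(\omega_c)$, because $\|G\delta_x\|^2\lesssim1/\omega_c$ at that frequency. Thus $M'/\lambda\le M'(1/\lambda-c\ln M'+C)$, and $M'$ is bounded by a constant $M$. This is statement 1.

### 2. Cutting a configuration

Assume $\sup|w|\le M$ from now on. Let $\vartheta$ be periodic, with values in $[0,\pi/2]$ and Lipschitz constant $O(1/L)$, where $L\ge1$. Put $\Sigma=\{0<\vartheta<\pi/2\}$ and $\sigma(x)=e^{-c\,\mathrm{dist}(x,\Sigma)}$. Then

$$|\tilde\Phi(w)-\tilde\Phi(w\cos\vartheta)-\tilde\Phi(w\sin\vartheta)|\lesssim\int\sigma\left(L^{-2}|\psi|^2+|\psi|^4+\varphi^2\right). \tag{D2}$$

For the terms quadratic in $w$, the difference multiplies the kernel by $1-\cos(\vartheta_x-\vartheta_y)$. The second-moment bound of Appendix A controls this.

For the other terms, use (A1) with $n=3$ and split every vertex into squares. Treat each $b=-sJ*|\psi|^2$ as an exponentially decaying link to a vertex $|\psi|^2$. Changing the potential inside $G_t$ adds one more vertex, by the resolvent identity.

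A contribution cancels in (D2) unless its squares reach $\Sigma$ or lie on both sides of it. In either case (A2) supplies the weight $\sigma$. Cubic loops contain a diagonal field, so Hölder's inequality bounds all contributions by $|\psi|^4+\varphi^2$. In the quadratic terms that contain $b$, the factor $s\lesssim\lambda$ compensates the kernel mass $1/\lambda$. This proves (D2).

Now let $\vartheta=\pi/2$ on a set $Z$ and $\vartheta=0$ at distance at least one from $Z$. The same argument gives

$$\Omega(w)-s_0\!\int_Zm(w)\ge\Big(\Omega-s_0\!\int m\Big)(w\sin\vartheta)+\Omega(w\cos\vartheta)-C\!\int\sigma|w|^2. \tag{D3}$$

The constants in (D3) do not depend on $R_0$.

### 3. Coercivity

We claim that

$$\tilde\Phi(w)\ge c\lambda\|\psi\|_4^4+\frac{\|\varphi\|^2}{2\lambda}-C\lambda^8\|\psi\|^2. \tag{D4}$$

By (A2) and (A3),

$$\mathcal G(w,b)\ge\Omega(w)+\langle b,m\rangle+(\lambda^{-1}-C)\|\varphi\|^2-(\lambda^{-1}+C)\|b\|^2 .$$

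Put $\theta=s\varrho/s_0\le1$ and $Z_t=\{\theta>t\}$. For $b=-s\varrho$ we have

$$\Omega+\langle b,m\rangle=\int_0^1\Big(\Omega-s_0\int_{Z_t}m\Big)dt .$$

Apply (D3) and (C1) for each $t$. The function $\ln\theta$ has Lipschitz constant at most $2/R_0$, so the weights satisfy $\int_0^1\sigma_t\,dt\lesssim\theta/R_0$. Fixing $R_0$ large, we obtain

$$\Omega+\langle b,m\rangle\ge0.8\,Y_1s\int\varrho|\psi|^2-C\lambda^8\|\psi\|^2-C\|\varphi\|^2 .$$

The Fourier transform of $J$ lies in $[0,1]$, so $\int\varrho|\psi|^2\ge\|\varrho\|^2$. Since $s\simeq\lambda Y_1/2$, it follows that

$$\tilde\Phi\ge c\lambda\|\varrho\|^2+(\lambda^{-1}-C)\|\varphi\|^2-C\lambda^8\|\psi\|^2. \tag{D5}$$

A direct use of (A2) also gives $\tilde\Phi\ge\langle\psi,e\psi\rangle-C\|\psi\|_4^4+(\lambda^{-1}-C)\|\varphi\|^2$. Split $\psi=\psi_1+\psi_2$ smoothly at a large constant momentum. Then $\|\psi_1\|_4^4\lesssim\|\varrho\|^2$ and $\|\psi_2\|_4^4\lesssim M^2\|\psi_2\|^2$. By (A3) the quadratic term dominates the latter, so

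$$\tilde\Phi\ge\|\psi\|_4^4-C\|\varrho\|^2+(\lambda^{-1}-C)\|\varphi\|^2-C\lambda^8\|\psi\|^2 .$$

Combine this inequality, with a weight that is a small multiple of $\lambda$, and (D5). The result is (D4).

### 4. Minimizers are small everywhere

Let $w$ minimize $\tilde\Phi$ subject to $\sup|w|\le M$. Let $d(x)$ be the distance on the period torus from an arbitrary point. Choose $\vartheta=\pi/2$ for $d\le t$ and $\vartheta=0$ for $d\ge t+L$, with linear interpolation between.

Since $w\cos\vartheta$ is admissible, (D2) gives

$$\tilde\Phi(w\sin\vartheta)\lesssim\int\sigma\left(L^{-2}|\psi|^2+|\psi|^4+\varphi^2\right).$$

Insert (D4) and average over $t$ with the measure $e^{-t/R}dt/R$, where $R=\lambda^{-9/2}$ and $L=c'\lambda R$. The average of $\sigma$ is $O(L/R)e^{-d/R}$. For small $c'$, the $|\psi|^4$ and $\varphi^2$ errors are absorbed on the left.

With $I=\int e^{-d/R}(|\psi|^4+\varphi^2)$, the Cauchy-Schwarz inequality yields

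$$\lambda I\lesssim\Big(\frac1{LR}+\lambda^8\Big)\int e^{-d/R}|\psi|^2\lesssim\lambda^8R\,I^{1/2}.$$

Hence $I\lesssim\lambda^5$. On every square, $\|w\|_{L^4(\square)}\lesssim\lambda^{5/4}$.

Now let $|w|$ attain its maximum $\delta$ at $x$. Shrinking $w(x)$ cannot lower $\tilde\Phi$, which gives

$$\delta/\lambda\le|\delta\Gamma(x)|+C\delta .$$

The last term accounts for the dependence of $b$ on $\psi$, using $s\lesssim\lambda$ and $|\delta\mathcal G/\delta b|\lesssim1/\lambda$.

Apply (D1) with a large constant $\omega_c$, noting that $\sup|V|\le\delta+C\lambda\delta^2$. It follows that $\delta$ is bounded by a constant times the low-frequency part of $\delta\Gamma(x)$. That part is at most $C\max_{|\omega|\le\omega_c}\|VG_0\delta_x\|$.

Stationary phase on the curved Fermi line bounds the lattice Green's function by $C(1+|\mathbf r|)^{-1/2}$. Thus $\|VG_0\delta_x\|^2$ is an integral of $|V|^2$ against a kernel bounded by $C/|y-x|$, whose integrals over squares decay exponentially. By Hölder's inequality,

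$$\delta\lesssim\sup_\square\|V\|_{L^6(\square)}\lesssim\delta^{1/3}\lambda^{5/6}.$$

This gives $\delta\lesssim\lambda^{5/4}$, which is statement 2.

## Appendix E: Selection of a single plane wave

Assume $\sup|w|\le\delta=C\lambda^{5/4}$. The Hessian of $\mathcal G$ in $\varphi$ is at least $2/\lambda-C$. Hence

$$\tilde\Phi(w)\ge\Theta(\psi)+\frac{\|\varphi-\varphi_0\|^2}{2\lambda},\qquad\Theta(\psi)=\left[\mathcal G-\lambda\Big\|\frac{\delta\mathcal G}{\delta\varphi}\Big\|^2\right]_{\varphi=\varphi_0,\ b=-s\varrho}. \tag{E1}$$

On plane waves, $\Theta$ is stationary in $(A,k)$ at each $(A_0,\kappa_j)$, with value $\Phi_{FF}$.

Expand $\Theta=\mathrm{const}+\langle\psi,e_1\psi\rangle+\sum_{n\ge2}X_n$, where $X_n$ has degree $2n$. By (A2), $X_n$ obeys all Hölder bounds with constant $C^n$, with exponential decay in the separation of its arguments. Moreover, $e_1-e=o(\lambda A_0)$ together with its derivatives. As in (8), the zero-momentum vertex of $X_2$ is $B\simeq\lambda Y_1^2/4$. Stationarity gives

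$$e_1(\kappa_j)+2BA_0=o(\lambda A_0),\qquad\nabla e_1(\kappa_j)=O(A_0).$$

Let $d(k)=\min_j|k-\kappa_j|$. Let $h_j$ be smooth cutoffs equal to one within $q/20$ of $\kappa_j$ and supported within $q/10$ of it. Define

$$\tilde e(k)=e_1(k)-e_1(\kappa_1)-\sum_jh_j(k)\,\nabla e_1(\kappa_j)\cdot(k-\kappa_j).$$

We have $A_0\lesssim q^4/\lambda\ll q^3$. Equations (7) and (A3), with Appendix B, then give $\tilde e\ge c\min(1,d^2(d+q)^2)$. Put

$$\mathcal L=\langle\psi,\tilde e\psi\rangle+B\big\||\psi|^2-A_0\big\|^2,\qquad\mathcal E^2=\big\||\psi|^2-A_0\big\|^2+A_0\|\min(1,d/q)\psi\|^2 ,$$

so that $\mathcal E^2\lesssim\mathcal L/\lambda$. We show that $\mathcal R=\Theta-\Phi_{FF}-\mathcal L$ satisfies $|\mathcal R|=o(1)\mathcal L$.

**Reduction to monomials.** Split $\psi=\psi_<+\psi_>$ smoothly at $q_1=\lambda^{3/5}$. Consider the terms of $\mathcal R$ of degree at least four. Those with two or more factors $\psi_>$ total

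$$O(\delta^2\|\psi_>\|^2)=O(\delta^2q_1^{-4})\mathcal L=O(\lambda^{1/10})\mathcal L .$$

In the others, every argument except at most one is convolved with a smooth kernel. They are therefore absolutely convergent superpositions of monomials

$$\int\prod_{i=1}^n\psi(x+y_i)\,\bar\psi(x+y_i')\,dx. \tag{E2}$$

The constant and quadratic terms of $\mathcal R$ also have this form. Weight each monomial by $(1+qD)^2$, where $D$ is its largest shift. The total weighted coefficients are:

- $o(\lambda A_0^2)$ for $n=0$ and $o(\lambda A_0)$ for $n=1$, by stationarity and the vanishing of $\mathcal R$ at the FF states;
- $O(q_1^2)=o(\lambda)$ for $n=2$;
- $C^n$ for $n\ge3$.

For $n=2$, momentum conservation restricts all four momenta to $O(q_1)$. The vertex of $X_2-B\|\psi\|_4^4$ is smooth, is even under inversion, and vanishes at zero, which gives the stated bound.

Now set $\psi$ to zero wherever $|\psi|>2\sqrt{A_0}$. The integral of $|\psi|^4$ over that set is $O(\mathcal E^2)$. By Hölder's inequality the sum of monomials changes by $[o(\lambda)+O(\delta^2)]\mathcal E^2=o(\lambda)\mathcal E^2$.

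Dividing the truncated field by $\sqrt{A_0}$ gives a function $u$ with $|u|\le2$ and

$$\ell^2:=\big\||u|^2-1\big\|^2+\|\min(1,d/q)u\|^2\lesssim\mathcal E^2/A_0^2 .$$

**Lemma.** *Let $u_j=h_j(P)u$ and $n_j=|u_j|^2$. Each monomial (E2) in $u$ equals a linear combination, with coefficients independent of $u$, of*

$$\int n_j,\qquad\int n_j^2,\qquad\langle u_j,(P-\kappa_j)u_j\rangle, \tag{E3}$$

*up to an error $O(C^n(1+qD)^2\ell^2)$.*

*Proof.* Write $\approx$ for equality up to $O(\ell)$ in $L^2$. Then $u\approx\sum_ju_j$ and $\sum_{ij}u_i\bar u_j\approx1$.

Terms with different values of $\kappa_i-\kappa_j$ have disjoint Fourier supports. Labeling the four waves by $\pm x$ and $\pm y$, we obtain

$$\sum_jn_j\approx1,\qquad u_j\bar u_{-j}\approx0,\qquad u_x\bar u_{-y}+u_y\bar u_{-x}\approx0,$$

together with the rotations of the last relation. The two summands in that relation have a product of modulus $|u_x\bar u_{-x}||u_y\bar u_{-y}|$, whose integral is $O(\ell^2)$. Each summand is therefore separately $\approx0$. Thus

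$$u_i\bar u_j\approx0\quad(i\ne j),\qquad u_j(n_j-1)\approx0. \tag{E4}$$

Expand every factor of the monomial as $u(x+y)=\sum_je^{i\kappa_j\cdot y}u_j(x)+\rho_y(x)$. The function $\rho_y$ is bounded, and $\|\rho_y\|\lesssim(1+q|y|)\ell$. Terms with two or more factors $\rho$ are within the stated error.

In a term with one factor $\rho$, the remaining product is $\approx\bar u_j$ or $\approx0$, by (E4). Such terms reduce to the quadratic forms $\int\rho_y\bar u_j$ and their conjugates. Taylor expansion of the multiplier at $\kappa_j$ expresses these through (E3).

The terms without $\rho$ are products of bilinears $u_i\bar u_j$. They are $O(\ell^2)$ if they contain two off-diagonal bilinears or two different $n_j$. In $u_i\bar u_jn_l^{n-1}$ with $i\ne j$ and $n\ge2$, we may replace $n_l^{n-1}$ by $n_l$. The integral then vanishes by Fourier support, as it does for $n=1$.

The power $n_j^n$ is a combination of $n_j$, $n_j^2$ and a bounded multiple of $n_j(n_j-1)^2$. The last has integral $O(\ell^2)$. Finally, the constant monomial is covered by the identity $1=2S-S^2+(S-1)^2$ with $S=\sum_jn_j$. ∎

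**Conclusion.** Summing the lemma over all monomials gives

$$\mathcal R=\text{a fixed linear combination of (E3)}+o(1)\mathcal L .$$

Test this identity on $u=\sqrt{1+\alpha}\,e^{i(\kappa_j+p)\cdot x}$. Both $\mathcal R$ and $\mathcal L$ vanish to first order in $(\alpha,p)$. The densities of the quantities (E3) are $1+\alpha$, $1+2\alpha$ and $p$ to first order, and these are linearly independent. All coefficients therefore vanish.

For small $g$, Eq. (E1) now gives

$$\tilde\Phi(w)\ge\Phi_{FF}+\tfrac12\mathcal L+\frac{\|\varphi-\varphi_0\|^2}{2\lambda}.$$

If $\mathcal L=0$, then $|\psi|^2=A_0$ and $\psi$ contains only the momenta $\kappa_j$. By (E4) with $\ell=0$, only one of them occurs. This proves statement 3.
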